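\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[british]{babel}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{claimproof}
{\begin{proof}\renewcommand{\qedsymbol}{$\blacktriangleleft$}}{\end{proof}}
\numberwithin{equation}{section}

\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\pn}{pn}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{A short proof that random directed graphs are consistent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
At least $\frac12\sum_v|d^+(v)-d^-(v)|$ paths are needed to decompose the edges of a
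directed graph, and a directed graph for which this many suffice is called consistent.
Espuny D\'iaz, Patel and Stroh proved that the random directed graph $D_{n,p}$ is
consistent with high probability when $n^{-1/3}\log^4n\le p\le 1-n^{-1/5}\log^{5/2}n$.

We give a short, self-contained proof of their theorem, which works whenever
$np(1-p)/\log^4n\to\infty$. It also yields a stronger form of their deterministic
criterion for consistency. A single random walk takes the place of the cycle
decompositions and flows in the original argument.
\end{abstract}

\maketitle

\section{Introduction}

Many decomposition problems come with an obvious lower bound on the number of parts,
which can be read off from the degrees, and one would like to know when this bound is
the truth. This paper deals with such a problem for paths in directed graphs (digraphs).

A \emph{path decomposition} of a digraph $D$ is a set of directed paths such that each
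edge of $D$ lies in exactly one of them. The least size of such a set is the
\emph{path number} $\pn(D)$. The \emph{excess} of a vertex $v$ is
$\ex_D(v)\coloneqq d^+_D(v)-d^-_D(v)$. Every path decomposition satisfies
\begin{equation}\label{eq:ends}
\ex_D(v)=\#\{\text{paths starting at }v\}-\#\{\text{paths ending at }v\}
\end{equation}
for all $v$. This gives the bound of Alspach and Pullman~\cite{AP},
\[
\pn(D)\ge\ex(D)\coloneqq\frac12\sum_{v\in V(D)}|\ex_D(v)|.
\]
We call $D$ \emph{consistent} if $\pn(D)=\ex(D)$.

Alspach, Mason and Pullman~\cite{AMP} conjectured that all tournaments of even order
are consistent. After work of Lo, Patel, Skokan and Talbot~\cite{LPST}, this was proved
for large tournaments by Gir\~ao, Granet, K\"uhn, Lo and Osthus~\cite{GGKLO}. More
recently, Patel and Y\i ld\i z~\cite{PY} proved consistency for all orientations of
regular graphs of fixed odd degree and large girth, and Lin and Yang~\cite{LY} found
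optimal path decompositions of sparse undirected random graphs.

Our subject is the random digraph $D_{n,p}$, in which each of the $n(n-1)$ ordered pairs
of distinct vertices is an edge with probability $p$, independently. Espuny D\'iaz, Patel
and Stroh~\cite[Theorem~1.2]{EPS} proved that $D_{n,p}$ is consistent asymptotically
almost surely (a.a.s.), that is, with probability $1-o(1)$, provided that
\begin{equation}\label{eq:oldrange}
\log^4n/n^{1/3}\le p\le1-\log^{5/2}n/n^{1/5}.
\end{equation}
Their proof, the only one we know of, starts from a decomposition of an Eulerian
subdigraph into $O(n\log n)$ cycles, given by a theorem of Knierim, Larcher, Martinsson
and Noever~\cite{KLMN}. It absorbs long, medium and short cycles by three different
procedures, two of which rely on network flows, and it uses a martingale to control the
random digraph. We give a proof which needs none of these steps and covers more values
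of $p$.

\begin{theorem}\label{thm:main}
If $p=p(n)$ satisfies $np(1-p)/\log^4n\to\infty$, then a.a.s.\ $D_{n,p}$ is consistent.
\end{theorem}

In the range \eqref{eq:oldrange} we have $np(1-p)\ge n^{2/3}/2$ for large $n$, so
Theorem~\ref{thm:main} contains the theorem of~\cite{EPS}.

As in~\cite{EPS}, we deduce the result from a deterministic statement. Write $e_D(v,S)$
and $e_D(S,v)$ for the numbers of edges of $D$ from $v$ to $S$ and from $S$ to $v$.

\begin{theorem}\label{thm:det}
Let $n$ be sufficiently large, let $t\coloneqq10^5\log^2n$ and let $d\ge t$. Let $D$ be a
digraph on $n$ vertices with a vertex partition $V=A^+\cup A^-\cup A^0$ such that
\begin{enumerate}[label=$(\mathrm{P}\arabic*)$]
\item\label{P1} $\ex_D(v)\ge t$ for all $v\in A^+$, and $\ex_D(v)\le-t$ for all $v\in A^-$;
\item\label{P2} $e_D(v,A^-)\ge d/5$ for all $v\notin A^-$, and $e_D(A^+,v)\ge d/5$ for
all $v\notin A^+$;
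\item\label{P3} $e_D(v,V\setminus A^+)\le2d$ for all $v\in A^+$, and
$e_D(V\setminus A^-,v)\le2d$ for all $v\in A^-$.
\end{enumerate}
Then $D$ is consistent.
\end{theorem}

The deterministic results of~\cite{EPS} ask for excesses polynomial in $n$, and they
follow from Theorem~\ref{thm:det}; see Remark~\ref{rem:implies}.

The proof builds on several earlier ideas. The partition $A^+,A^-,A^0$ and the absorbing
structure are those of~\cite{EPS}, where ideas from~\cite{LPST} were adapted. Our random
walk is a variant of the self-avoiding walk in~\cite[Section~3]{KLMN}. From that paper we
also take the ideas of bounding the visited part of each outneighbourhood and of summing
reciprocals of the remaining degrees. (Knierim, Larcher and Martinsson~\cite{KLM} used the
methods of~\cite{KLMN} to bound the total number of paths needed to decompose an Eulerian
digraph.) For undirected graphs, Buci\'c and Montgomery~\cite{BM} made use of path
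decompositions with well-spread ends, which they obtained from a theorem of
Lov\'asz~\cite{Lov}. What we add is a random stopping rule for the walk. It spreads out
the ends of the paths and, at the same time, keeps each path away from enough absorbing
edges.

Section~\ref{sec:sketch} outlines the argument, and Section~\ref{sec:prel} collects
notation and standard facts. We prove Theorem~\ref{thm:det} in Section~\ref{sec:det} and
Theorem~\ref{thm:main} in Section~\ref{sec:random}.

\section{Proof sketch}\label{sec:sketch}

It is enough to decompose $D$ into paths which go from vertices of positive excess to
vertices of negative excess. Each vertex outside $A^-$ first reserves about
$200\log^2n$ edges to $A^-$, and each vertex outside $A^+$ reserves equally many edges
from $A^+$. From the other edges we greedily remove paths of the required kind until an
Eulerian digraph $G$ is left.

We then split $G$ into paths, and use a reserved edge at each end, where necessary, to
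make each path start in $A^+$ and end in $A^-$. Two things could go wrong. Too many paths
might end at one vertex, or a path might already contain the vertices to which we want to
extend it.

One process deals with both problems. Let $K\coloneqq20\log n$, and grow each path by a
random walk in which every unvisited outneighbour has weight $1$ and the option of
stopping has weight $K$. Given a set $S$, at each step the walk is at least $K/|S|$ times
as likely to stop as to move into $S$. So, if $|S|\ge K$, it is very unlikely to visit
half of $S$. Applied to the reserved neighbours of a vertex, this solves the second
problem. Applied to the outneighbourhood of a vertex $v$ with about $j$ outedges left, it
shows that a walk arriving at $v$ stops there with probability at most $2K/j$. Summing
over $j$, only $O(\log^2n)$ paths end at $v$, which solves the first problem.

In $D_{n,p}$, excesses are typically of order $\sqrt{np(1-p)}$, so $A^+$ and $A^-$ each
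contain about half of the vertices. Deleting a vertex $v$ changes every other excess by at
most $1$. We can therefore find large subsets of $A^+$ and $A^-$ before exposing the edges
at $v$, and \ref{P2} follows from Chernoff's bound.

\section{Preliminaries}\label{sec:prel}

\subsection{Basic definitions and notation}

Digraphs have no loops or parallel edges, but may contain both $uv$ and $vu$. Paths are
directed, have at least one edge and do not repeat vertices. An \emph{$(X,Y)$-path} has
its first vertex in $X$ and its last vertex in $Y$. We write $N_D^+(v)$ and $N^-_D(v)$ for
the out- and inneighbourhood of $v$, and $D-v$ for the digraph obtained by deleting $v$.
We call a digraph \emph{Eulerian} if all its vertices have excess $0$; it need not be
connected. The excesses in any digraph sum to $0$. We write
$[n]\coloneqq\{1,\dots,n\}$, logarithms are natural, and $n$ is assumed to be sufficiently
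large throughout.

\subsection{Path decompositions}

Call a path \emph{good for $D$} if it starts at a vertex of positive excess in $D$ and ends
at a vertex of negative excess in $D$. The next two facts are standard.

\begin{proposition}\label{pr:good}
If $D$ has a decomposition into paths which are good for $D$, then $D$ is consistent.
\end{proposition}

\begin{proof}
By \eqref{eq:ends}, exactly $\max\{\ex_D(v),0\}$ of the paths start at each vertex $v$.
These numbers sum to $\ex(D)$.
\end{proof}

\begin{proposition}\label{pr:greedy}
Every digraph $D$ is the edge-disjoint union of an Eulerian digraph and some paths which
are good for $D$.
\end{proposition}

\begin{proof}
Suppose that $u$ has positive excess. No edge leaves the set of vertices reachable from
$u$, so the excesses in this set have sum at most $0$. Hence there is a path from $u$ to a
vertex of negative excess. Deleting its edges moves the excesses of its two ends one step
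towards $0$ and changes no other excess. Repeat until all excesses are $0$.
\end{proof}

\subsection{Probabilistic estimates}

We use Chebyshev's inequality and the following forms of Chernoff's bound
(see~\cite[Theorems~2.1 and~2.8]{JLR}) and of the central limit theorem
(see~\cite[Theorem~27.2]{Bil}).

\begin{lemma}\label{lem:chernoff}
Let $X$ be a sum of independent Bernoulli random variables and let $\mu>0$. If
$\EE[X]\le\mu$, then $\PP[X\ge2\mu]\le e^{-\mu/3}$. If $\EE[X]\ge\mu$, then
$\PP[X\le\mu/2]\le e^{-\mu/8}$.
\end{lemma}

\begin{lemma}\label{lem:clt}
For each $n$, let $X_n$ be a finite sum of independent random variables with mean $0$ and
values in $[-1,1]$. If $\sigma_n^2\coloneqq\operatorname{Var}(X_n)\to\infty$, then
$X_n/\sigma_n$ converges in distribution to a standard normal variable.
\end{lemma}

\section{Optimal path decompositions of digraphs}\label{sec:det}

In this section we prove Theorem~\ref{thm:det}. Set
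\[
K\coloneqq20\log n\qquad\text{and}\qquad r\coloneqq\lceil200\log^2n\rceil,
\]
and note that $K\le r\le t/80$.

\subsection{Finding an absorbing structure}

\begin{definition}\label{def:abs}
Let $D$ be as in Theorem~\ref{thm:det}. An \emph{absorbing structure} consists of a set
$R^+(v)\subseteq N_D^+(v)\cap A^-$ for each $v\notin A^-$ and a set
$R^-(v)\subseteq N_D^-(v)\cap A^+$ for each $v\notin A^+$, all of size $r$. We say that
$v$ \emph{reserves} the edges from $v$ to $R^+(v)$ and from $R^-(v)$ to $v$, and we
require that
\begin{enumerate}[label=$(\mathrm{A}\arabic*)$]
\item\label{A1} no edge is reserved by both of its ends, and
\item\label{A2} each vertex of $A^+\cup A^-$ is incident to at most $t$ reserved edges.
\end{enumerate}
\end{definition}

Observe that no reserved edge enters $A^+$ or leaves a vertex of $A^-$, and that the
reserved edges at a vertex $v\in A^0$ are exactly the $2r$ edges reserved by $v$ itself.

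\begin{lemma}\label{lem:abs}
Every digraph $D$ as in Theorem~\ref{thm:det} has an absorbing structure.
\end{lemma}

\begin{proof}
Let $q\coloneqq10r/d\le1/8$. Independently for each edge of $D$, offer it to its tail with
probability $q$, to its head with probability $q$, and to neither otherwise.

If $v\notin A^-$, then by \ref{P2} the expected number of edges from $v$ to $A^-$ offered
to $v$ is at least $qd/5=2r$. If $v\in A^+$, then by \ref{P3} the expected number of edges
from $v$ to $V\setminus A^+$ offered to either end is at most $2q\cdot2d=40r$. By
Lemma~\ref{lem:chernoff}, the first number is at least $r$ and the second is at most
$80r\le t$, each with probability at least $1-e^{-r/4}$. The same holds with the
directions reversed and with $A^+$ and $A^-$ exchanged. As $4ne^{-r/4}<1$, some outcome
satisfies all these bounds.

Now let each $v\notin A^-$ reserve $r$ of the edges to $A^-$ offered to it, and let each
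$v\notin A^+$ reserve $r$ of the edges from $A^+$ offered to it. No edge was offered twice,
which gives \ref{A1}, and the upper bounds give \ref{A2}.
\end{proof}

\subsection{Decomposing Eulerian digraphs}

The next lemma is the main step of the proof.

\begin{lemma}\label{lem:walk}
Let $G$ be an Eulerian digraph on $n$ vertices, and let $\mathcal S$ be a family of at
most $2n$ subsets of $V(G)$, each of size at least $K$. Then $G$ has a path decomposition
in which
\begin{enumerate}[label=$(\mathrm{E}\arabic*)$]
\item\label{E1} each path contains at most half of the vertices of each
$S\in\mathcal S$, and
\item\label{E2} at most $100\log^2n$ paths end at each vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
For $v\in V(G)$ and $j\in[n]$, let $U_{v,j}$ be independent uniform random variables on
$[0,1]$. We build the paths one at a time. Let $H$ denote $G$ with the edges of all
completed paths deleted, so $H$ does not change while a path is being built. As long as
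$H$ has an edge, build the next path $P$ as follows.
\begin{enumerate}[label=(\arabic*)]
\item\label{step1} Choose, by any fixed rule, an edge $xy$ of $H$ with $\ex_H(x)\ge0$, and
set $P\coloneqq xy$.
\item\label{step2} Let $v$ be the last vertex of $P$, let $j\coloneqq d_H^-(v)$ and let
$a\coloneqq|N_H^+(v)\setminus V(P)|$. If $U_{v,j}\le K/(K+a)$, then \emph{stop} and
declare $P$ completed. Otherwise $a\ge1$; \emph{move} to a uniformly random vertex of
$N_H^+(v)\setminus V(P)$, append it to $P$, and repeat this step.
\end{enumerate}
Step~\ref{step1} is possible because some non-isolated vertex of $H$ has non-negative
excess, and such a vertex has an outedge. So the process always gives a path decomposition
of $G$, with at most $n^2$ paths. Deleting a path lowers only the excess of its first
vertex, and only by $1$. Since $G$ is Eulerian, it follows that at all times
\begin{equation}\label{eq:inv}
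d^+_H(v)\ge d^-_H(v)-1\qquad\text{for all }v.
\end{equation}

Each $U_{v,j}$ is inspected at most once: the path which inspects it does not return to
$v$, and deleting that path lowers $d_H^-(v)$. Hence, given the history of the process,
step~\ref{step2} stops with probability $K/(K+a)$ and makes each of the $a$ possible moves
with probability $1/(K+a)$.

\begin{claim}\label{cl:half}
Condition on the history up to the choice of the first edge of a path $P$, and fix a set
$S$ of size $s\ge K$. Then $\PP[|V(P)\cap S|>s/2]\le2^{-K/4}$.
\end{claim}

\begin{claimproof}
Call a step of $P$ \emph{relevant} if it is a stop or a move to a vertex of $S$. Given any
history, the next step is a stop with probability $K/(K+a)$ and a move to $S$ with
probability at most $s/(K+a)$. So each relevant step is a move with conditional
probability at most $s/(s+K)$. If $|V(P)\cap S|>s/2$, then $P$ makes more than
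$s/2-2\ge s/4$ moves to $S$, so its first $\lceil s/4\rceil$ relevant steps are all moves.
This has probability at most
\[
(1+K/s)^{-s/4}\le2^{-K/4},
\]
where we used that $1+z\ge2^z$ for $z\in[0,1]$.
\end{claimproof}

For each path, apply Claim~\ref{cl:half} to the members of $\mathcal S$ and to those of
the current outneighbourhoods $N^+_H(v)$ which have size at least $K$. Since
$3n\cdot n^2\cdot2^{-K/4}=3n^{3-5\log2}=o(1)$, a.a.s.\ no path contains more than half of
any of its sets. Call this event $\mathcal E$. It implies \ref{E1}.

Suppose that $\mathcal E$ holds, and consider step~\ref{step2} at a vertex $v$. Either
$d_H^+(v)<K$ or $a\ge d_H^+(v)/2$. In both cases, by \eqref{eq:inv},
\[
K+a\ge\frac{d_H^+(v)+1}{2}\ge\frac j2,
\]
so the path can stop here only if $U_{v,j}\le2K/j$. Therefore the number of paths ending at
$v$ is at most
\[
X_v\coloneqq|\{j\in[n]:U_{v,j}\le2K/j\}|.
\]
Without any conditioning, $X_v$ is a sum of independent Bernoulli variables, and
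$\EE[X_v]\le2K(1+\log n)\le50\log^2n$. By Lemma~\ref{lem:chernoff} and a union bound,
a.a.s.\ $X_v\le100\log^2n$ for all $v$. Any outcome in which both this event and
$\mathcal E$ hold satisfies \ref{E1} and \ref{E2}.
\end{proof}

\subsection{Using the absorbing structure}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Take an absorbing structure from Lemma~\ref{lem:abs}, and let $D'$ be $D$ with the
reserved edges deleted. By \ref{P1}, \ref{A2} and the observation after
Definition~\ref{def:abs}, the excess in $D'$ is non-negative on $A^+$, non-positive on
$A^-$, and the same as in $D$ on $A^0$. So every path which is good for $D'$ is good for
$D$. By Proposition~\ref{pr:greedy}, $D'$ splits into such paths and an Eulerian digraph
$G$ on $V$. As $(A^+,A^-)$-paths are also good for $D$, by Proposition~\ref{pr:good} it
suffices to decompose $G$ together with the reserved edges into $(A^+,A^-)$-paths.

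Apply Lemma~\ref{lem:walk} to $G$, with $\mathcal S$ the family of all sets $R^+(v)$ and
$R^-(v)$. By \eqref{eq:ends} and \ref{E2}, at each vertex the numbers of paths starting
and ending there are equal, and are at most $r/2$. Consider the paths in turn, and let the
current path $P$ go from $u$ to $v$.
\begin{itemize}
\item If $u\notin A^+$, prepend an unused edge $xu$ with $x\in R^-(u)\setminus V(P)$.
\item If $v\notin A^-$, append an unused edge $vy$ with $y\in R^+(v)\setminus V(P)$.
\end{itemize}
In each case \ref{E1} leaves at least $r/2$ candidates. By \ref{A1}, a candidate can only
have been used by an earlier path starting at $u$, or ending at $v$, respectively. There
are fewer than $r/2$ such paths, so a choice is available. If both $x$ and $y$ are added,
then they are distinct, since $x\in A^+$ and $y\in A^-$. Thus $P$ becomes an
$(A^+,A^-)$-path.

Only the unused reserved edges remain. Each one reserved by a vertex of $A^+\cup A^-$ is an
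$(A^+,A^-)$-path on its own. Each $v\in A^0$ has used equally many of its $r$ reserved
inedges and its $r$ reserved outedges, so the rest can be paired into $(A^+,A^-)$-paths of
the form $xvy$. This completes the decomposition.
\end{proof}

\begin{remark}\label{rem:implies}
The digraphs in \cite[Theorems~1.3 and~4.3]{EPS} satisfy the hypotheses of
Theorem~\ref{thm:det} for large $n$, with the same partition and the same $d$ (called $np$
in the second theorem). Indeed, there $d$ and the absolute excesses on $A^+\cup A^-$ are at
least $n^{1/3}$, the quantities in \ref{P2} are at least $d/4$, and those in \ref{P3} are
at most $d+d/3$.
\end{remark}

\section{Path decompositions of random digraphs}\label{sec:random}

Throughout this section, $D=D_{n,p}$ has vertex set $V$, and
$np(1-p)/\log^4n\to\infty$. As before, $t=10^5\log^2n$. Set
\[
A^+\coloneqq\{v:\ex_D(v)\ge t\},\qquad A^-\coloneqq\{v:\ex_D(v)\le-t\},\qquad
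A^0\coloneqq V\setminus(A^+\cup A^-).
\]
Theorem~\ref{thm:main} is a consequence of Theorem~\ref{thm:det} and the following result.

\begin{theorem}\label{thm:random}
A.a.s.\ $D$ satisfies \ref{P1}--\ref{P3} with this partition and $d\coloneqq np$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For large $n$ we have $np\ge t$. By Theorem~\ref{thm:random}, a.a.s.\
Theorem~\ref{thm:det} applies to $D$, and then $D$ is consistent.
\end{proof}

For Theorem~\ref{thm:random} we need one estimate. Both proofs below use the fact that
\begin{equation}\label{eq:delete}
|\ex_D(u)-\ex_{D-v}(u)|\le1\qquad\text{for all }u\ne v.
\end{equation}

\begin{lemma}\label{lem:many}
Let $W\coloneqq\{u:\ex_D(u)\le-t-2\}$. Then a.a.s.\ $|W|\ge2n/5+1$.
\end{lemma}

\begin{proof}
The excess of $u$ is a sum of $n-1$ independent symmetric variables with values in
$\{-1,0,1\}$, one for each other vertex. Its variance is $\sigma^2=2(n-1)p(1-p)$, and
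$t+2=o(\sigma)$. By Lemma~\ref{lem:clt}, $\PP[u\in W]\to1/2$, so $\EE[|W|]=(1/2+o(1))n$.

If distinct vertices $u$ and $v$ both lie in $W$, then $\ex_{D-v}(u)$ and $\ex_{D-u}(v)$
are both negative, by \eqref{eq:delete}. These two variables are symmetric, and they are
independent because they depend on disjoint sets of possible edges. Hence
$\PP[u,v\in W]\le1/4$ and $\EE[|W|^2]\le n^2/4+n$. So $\operatorname{Var}(|W|)=o(n^2)$, and
the lemma follows from Chebyshev's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Property \ref{P1} holds by definition. By Lemma~\ref{lem:chernoff}, all in- and outdegrees
are at most $2np$ with probability at least $1-2ne^{-np/3}=1-o(1)$, which gives \ref{P3}.

For \ref{P2}, let $W_v\coloneqq\{u\ne v:\ex_{D-v}(u)\le-t-1\}$ for each $v\in V$. By
\eqref{eq:delete},
\[
W\setminus\{v\}\subseteq W_v\subseteq A^-.
\]
In particular, by Lemma~\ref{lem:many}, a.a.s.\ $|W_v|\ge2n/5$ for all $v$ simultaneously.
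The set $W_v$ is determined by $D-v$, so it is independent of the edges at $v$.
Conditioning on $D-v$ and applying Lemma~\ref{lem:chernoff}, we obtain
\[
\PP\bigl[|W_v|\ge2n/5\text{ and }e_D(v,W_v)<np/5\bigr]\le e^{-np/20}=o(1/n).
\]
By a union bound, a.a.s.\ $e_D(v,A^-)\ge np/5$ for all $v$. Reversing all edges preserves
the distribution of $D$ and exchanges $A^+$ with $A^-$, so a.a.s.\ also
$e_D(A^+,v)\ge np/5$ for all $v$.
\end{proof}

\section{Conclusion}

Theorem~\ref{thm:main} shows that $D_{n,p}$ is a.a.s.\ consistent once both $np$ and
$n(1-p)$ grow faster than $\log^4n$. This threshold comes from asking the typical excess,
of order $\sqrt{np(1-p)}$, to exceed the bound $O(\log^2n)$ in Lemma~\ref{lem:walk}. One
logarithm in that bound pays for a union bound and the other comes from the harmonic sum.
We have not tried to remove either.

Our argument does not decide what happens when $np(1-p)$ tends to infinity more slowly.
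It would also be interesting to know whether every Eulerian digraph has a path
decomposition in which a bounded number of paths end at each vertex, as every undirected
graph does~\cite[Corollary~22]{BM}.

\end{document}
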